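\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The resolution of prime determinantal facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an ideal generated by some of the maximal minors of a generic $(m\times n)$-matrix. We prove that if $J$ is prime, then its minimal free resolution is the tensor product of the Eagon--Northcott complexes of the maximal cliques of the underlying clutter. Thus every prime determinantal facet ideal is Cohen--Macaulay, and its graded Betti numbers are given by a product formula. For closed clutters we prove the primality criterion predicted by Ene, Herzog, Hibi and Mohammadi. For $m=3$ we classify all primes, by Laman's condition from plane rigidity. We also show that for $3\leq m\leq n/2$ a determinantal facet ideal can have first syzygies of degree doubly exponential in $mn$, which is the largest possible order.
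\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the free resolutions of ideals generated by some, but not necessarily all, of the maximal minors of a generic $(m\times n)$-matrix $X$. The column sets of the chosen minors form an $m$-uniform clutter $C$, and the ideal $J_C\subset S=K[X]$ is known as the determinantal facet ideal of $C$. For $m=2$ one recovers the binomial edge ideals of \cite{HHHKR} and \cite{O}. The general case was introduced by Ene, Herzog, Hibi and Mohammadi \cite{EHHM}. It includes the ideals of adjacent maximal minors \cite{HS} and the circuit ideals of paving matroids \cite{LM}.

Herzog, Kiani and Saeedi Madani \cite{HKS} constructed the linear strand of the resolution of $J_C$ from the Eagon--Northcott complexes of the cliques of $C$. The whole resolution is known for the so-called closed clutters. In that case the minors form a Gr\"obner basis, and the resolution is the tensor product of the resolutions of the maximal cliques, see \cite{EHHM} and \cite{MR}. Gr\"obner basis methods have been extended to wider classes in \cite{AV} and \cite{BSV}, but they need a suitable labeling of the vertices.

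A second problem, raised in \cite{EHHM}, is to decide when $J_C$ is prime. It is shown there that if $C$ is closed and $J_C$ is prime, then any $s$ maximal cliques, $2\leq s\leq m$, have at most $m-s$ common vertices, and the authors expect the converse to hold. They also consider clutters whose cliques are glued along the edges of a graph, and ask which graphs give prime ideals. Partial answers can be found in \cite{EHHM} and \cite{MR}.

Our main result, Theorem~\ref{main}, links the two problems. With no assumption on $C$, $m$ or $K$, it says that as soon as $J_C$ has only one minimal prime ideal, $J_C$ is prime and Cohen--Macaulay, and is resolved by the tensor product of the Eagon--Northcott complexes of the maximal cliques $H_1,\ldots,H_r$. Hence for every prime determinantal facet ideal
\[
\sum_{i,j}\beta_{i,j}(S/J_C)u^iv^j=\prod_{k=1}^r\Big(1+\sum_{i\geq 0}\binom{|H_k|}{m+i}\binom{m+i-1}{m-1}u^{i+1}v^{m+i}\Big).
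\]
A corresponding statement holds for non-maximal minors, see Corollary~\ref{smaller}. The closest result we know is the theorem of Conca and Welker \cite{CW} that prime Lov\'asz--Saks--Schrijver ideals are complete intersections.

The proof is prepared in Section~\ref{principal}, where we single out a minimal prime ideal of an arbitrary $J_C$ and compute its height. The corresponding component consists of the liftings of a generic configuration of $n$ vectors in $K^{m-1}$. Such liftings were studied by Whiteley \cite{W} in scene analysis, and they appear in connection with circuit ideals in \cite{LM}. Our Lemma~\ref{lifting} is a form of Whiteley's theorem, for which we give a short proof valid over any field.

In Section~\ref{closed} we prove that the condition of \cite{EHHM} does characterize primality for closed clutters, see Theorem~\ref{closedprime}. In Section~\ref{sparse} we answer the question about graphs. If each vertex lies in at most two maximal cliques, then primality and the Cohen--Macaulay property of $J_C$ are sparsity conditions on the intersection multigraph of the cliques. This yields all prime determinantal facet ideals with $m=3$, see Corollary~\ref{laman}. For $m\geq 4$ we do not obtain a combinatorial primality criterion which covers all clutters.

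Section~\ref{large} shows how different the resolution can be without primality. For binomial edge ideals one has $\reg J_C\leq n$ by \cite{MM}. In contrast, Corollary~\ref{doubly} says that for $3\leq m\leq n/2$ the largest regularity of a determinantal facet ideal is $2^{2^{\Theta(mn)}}$, and that this order is reached by first syzygies. The construction is in the spirit of the universality theorem of Mn\"ev and Sturmfels, see \cite{LV}. What has to be added is control of the size of the clutter and of the degrees of the syzygies.

\section{The principal component of a determinantal facet ideal}\label{principal}

Let $K$ be a field, $m\geq 2$, and let $S$ be the polynomial ring over $K$ in the entries of an $(m\times n)$-matrix $X=(x_{ij})$ of indeterminates. For $U\subseteq[n]$ we write $X_U$ for the submatrix of the columns in $U$, and we set
\[
\omega(U)=|U|-m+1.
\]
If $|U|\geq m$, then the ideal $I_m(X_U)$ of maximal minors of $X_U$ is a prime ideal of height $\omega(U)$, see \cite{BV}.

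An \emph{$m$-uniform clutter} $C$ on $[n]$ is a set of $m$-subsets of $[n]$, its \emph{circuits}. We allow vertices which lie in no circuit. The ideal $J_C$ is generated by the minors $\mm_\tau=\det X_\tau$ with $\tau\in C$. By a \emph{clique} of $C$ we mean a set with at least $m$ elements all of whose $m$-subsets are circuits. Thus $J_C$ is the sum of the ideals $I_m(X_H)$, where $H$ runs through the maximal cliques. A \emph{cover} of $C$ is a family $\mathcal U$ of subsets of $[n]$, each with at least $m$ elements, such that every circuit is contained in a member of $\mathcal U$. We put
\[
\rho(C)=\min\Big\{\sum_{U\in\mathcal U}\omega(U)\colon \mathcal U \text{ is a cover of } C\Big\}.
\]

Let $X'$ be the matrix of the first $m-1$ rows of $X$, and let $p_1,\ldots,p_n$ be its columns. Let $L=K(X')$ and $T=L[x_{m1},\ldots,x_{mn}]$, so that $T$ is the localization of $S$ at the nonzero elements of $K[X']$. Each $\mm_\tau$ is a linear form in $T$. We denote by $D_C$ the $L$-span of the $\mm_\tau$ with $\tau\in C$. Then $J_CT$ is a prime ideal of height $\dim_LD_C$. We call
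\[
P_C=J_CT\cap S
\]
the \emph{principal component} of $J_C$. Finally, let $\overline C\supseteq C$ be the clutter of all $\tau$ with $\mm_\tau\in P_C$, or equivalently, with $\mm_\tau\in D_C$.

\begin{Theorem}\label{component}
Let $C$ be an $m$-uniform clutter, and let $U_1,\ldots,U_r$ be the maximal cliques of $\overline C$.
\begin{enumerate}
\item[{\em (a)}] $P_C$ is the only minimal prime ideal of $J_C$ which is contained in $I_m(X)$, and $J_CS_{P_C}=P_CS_{P_C}$.
\item[{\em (b)}] $\height P_C=\sum_{i=1}^r\omega(U_i)=\rho(C)$.
\item[{\em (c)}] $\sum_{i\in A}\omega(U_i)<\omega(\bigcup_{i\in A}U_i)$ for all $A\subseteq[r]$ with $|A|\geq 2$.
\end{enumerate}
\end{Theorem}

The proof rests on the next lemma, which is essentially due to Whiteley \cite{W}.

\begin{Lemma}\label{lifting}
Let $U_1,\ldots,U_r\subseteq[n]$, and consider the linear equations
\begin{equation}\label{system}
z_j=\langle\alpha_i,p_j\rangle\qquad (i\in[r],\ j\in U_i)
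\end{equation}
in the unknowns $z\in L^n$ and $\alpha_1,\ldots,\alpha_r\in L^{m-1}$. If these equations are linearly dependent, then there exist $i\neq i'$ such that $\alpha_i=\alpha_{i'}$ for every solution.
\end{Lemma}

\begin{proof}
The linear dependencies form the space $W$ of all $(r\times n)$-matrices $w$ over $L$ with $w_{ij}=0$ for $j\notin U_i$ and
\begin{equation}\label{stress}
\sum_iw_{ij}=0\ \text{ for all } j,\qquad \sum_jw_{ij}p_j=0\ \text{ for all } i.
\end{equation}
Let $A$ be the space of all $a\in L^r$ such that $\sum_ia_iw_{ij}=0$ for all $w\in W$ and all $j$. Then $(1,\ldots,1)\in A$. If $a\in A$ and $w\in W$, then the matrix $(a_iw_{ij})$ again satisfies (\ref{stress}), and so belongs to $W$. It follows that $A$ is closed under coordinatewise multiplication, that is, $A$ is a subalgebra of $L^r$. A subalgebra which separates any two coordinates contains all unit vectors, whereas $A\neq L^r$ because $W\neq0$. Hence there exist $i\neq i'$ with $a_i=a_{i'}$ for all $a\in A$.

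Now let $(z,\alpha_1,\ldots,\alpha_r)$ be a solution, let $k\leq m-1$ and $\ell\in[n]$, and apply the derivation $\partial=\partial/\partial x_{k\ell}$ of $L$ to (\ref{system}). We obtain
\[
\partial z_j=\langle\partial\alpha_i,p_j\rangle+\delta_{j\ell}\,\alpha_{ik}\qquad (i\in[r],\ j\in U_i),
\]
where $\alpha_{ik}$ is the $k$-th coordinate of $\alpha_i$. Multiply by $w_{ij}$, where $w\in W$, and sum over $i$ and $j$. By (\ref{stress}) what remains is $\sum_iw_{i\ell}\alpha_{ik}=0$. Thus $(\alpha_{1k},\ldots,\alpha_{rk})\in A$ for every $k$, and therefore $\alpha_i=\alpha_{i'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{component}]
(a) Among the prime ideals which contain $J_C$ and no nonzero element of $K[X']$, the ideal $P_C$ is the smallest. Every prime ideal between $J_C$ and $I_m(X)$ is of this kind, including $I_m(X)$ itself. This proves the first assertion. The second holds since $S_{P_C}$ is a localization of $T$.

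(b) For $|U|\geq m$ let $D(U)$ be the $L$-span of the $\mm_\tau$ with $\tau\subseteq U$. The matrix $X'_U$ has rank $m-1$ over $L$. Hence $z\in L^n$ is a zero of $D(U)$ if and only if there exists $\alpha\in L^{m-1}$ with $z_j=\langle\alpha,p_j\rangle$ for all $j\in U$, and then $\alpha$ is unique. In particular $\dim D(U)=\omega(U)$.

We have $D_C=D(U_1)+\cdots+D(U_r)$. So the zeros of $D_C$ correspond bijectively to the solutions of (\ref{system}). Suppose that $\alpha_i=\alpha_{i'}$ for all solutions, where $i\neq i'$. Then every zero of $D_C$ is a zero of $D(U_i\cup U_{i'})$. Hence $U_i\cup U_{i'}$ is a clique of $\overline C$, which is absurd. By Lemma~\ref{lifting} the equations (\ref{system}) are therefore independent, and their solution space has dimension $n+r(m-1)-\sum_i|U_i|$. This shows that
\[
\height P_C=\dim D_C=\sum_{i=1}^r\omega(U_i).
\]
The sets $U_i$ form a cover of $C$. For any cover $\mathcal U$ we have $D_C\subseteq\sum_{U\in\mathcal U}D(U)$, so that $\dim D_C\leq\sum_{U\in\mathcal U}\omega(U)$. Thus $\dim D_C=\rho(C)$.

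(c) By (b) the sum of the spaces $D(U_i)$ is direct. Let $U=\bigcup_{i\in A}U_i$. Then $\bigoplus_{i\in A}D(U_i)\subseteq D(U)$. This inclusion is strict, because otherwise $U$ would be a clique of $\overline C$.
\end{proof}

Since $\projdim S/J_C$ is at least the height of any minimal prime ideal of $J_C$, we get the following bounds.

\begin{Corollary}\label{bounds}
For every $m$-uniform clutter $C$ one has
\[
\height J_C\leq\rho(C)\leq\projdim S/J_C.
\]
\end{Corollary}

Every clique $H$ of $C$ lies in some $U_i$, so $\omega(H)\leq\rho(C)$. Thus the second inequality sharpens the bound which is deduced from the linear strand in \cite[Corollary~4.4]{HKS}.

\section{The resolution of prime determinantal facet ideals}\label{resolution}

For $|H|\geq m$ let $\EE(H)$ be the Eagon--Northcott complex of $X_H$, augmented by $S$ in homological degree $0$. It is the minimal graded free resolution of $S/I_m(X_H)$ and has length $\omega(H)$. For $i\geq0$ its term in homological degree $i+1$ is generated in degree $m+i$ and has rank $\binom{|H|}{m+i}\binom{m+i-1}{m-1}$, see \cite{BV}. We can now state our main result.

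\begin{Theorem}\label{main}
Let $C$ be an $m$-uniform clutter with maximal cliques $H_1,\ldots,H_r$. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $J_C$ is a prime ideal.
\item[{\em (b)}] $J_C$ has only one minimal prime ideal.
\end{enumerate}
If they hold, then $\EE(H_1)\otimes_S\cdots\otimes_S\EE(H_r)$ is the minimal graded free resolution of $S/J_C$. Moreover, $S/J_C$ is Cohen--Macaulay, $\height J_C=\sum_i\omega(H_i)$, and
\begin{equation}\label{hall}
\sum_{i\in A}\omega(H_i)<\omega\Big(\bigcup_{i\in A}H_i\Big)\quad\text{for all $A\subseteq[r]$ with $|A|\geq2$.}
\end{equation}
\end{Theorem}

We shall use a standard fact about proper intersections.

\begin{Lemma}\label{proper}
Let $I_1,\ldots,I_r$ be graded ideals in a polynomial ring $R$ such that each $R/I_i$ is Cohen--Macaulay, and let $I=I_1+\cdots+I_r$. If $\height I=\sum_i\height I_i$, then the tensor product of the minimal graded free resolutions of the $R/I_i$ is the minimal graded free resolution of $R/I$, and $R/I$ is Cohen--Macaulay.
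\end{Lemma}

\begin{proof}
The tensor product has length $c=\height I$, and its homology in degree $0$ is $R/I$. At a prime ideal which does not contain $I$, one of the factors is split exact, and so the product is exact. This applies to all prime ideals of height $<c$. By the acyclicity lemma \cite[Lemme~1.8]{PS}, a free complex of length $c$ over $R$ with this property is acyclic. The resolution is minimal since its factors are, and its length equals $\height I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (a) implies (b). Assume (b). By Theorem~\ref{component}(a), $P_C$ is the radical of $J_C$. Let $\tau\notin C$ be an $m$-subset. The matrix which has the unit vectors in the columns $\tau$ and zeros elsewhere is a zero of $J_C$, but not of $\mm_\tau$. Hence $\mm_\tau\notin P_C$, and this shows that $\overline C=C$.

Now Theorem~\ref{component} gives (\ref{hall}) and $\height J_C=\sum_i\omega(H_i)$. By Lemma~\ref{proper}, the tensor product is the minimal resolution of $S/J_C$, and $S/J_C$ is Cohen--Macaulay. In particular $J_C$ has no embedded prime ideals, so it is $P_C$-primary. Since $J_CS_{P_C}=P_CS_{P_C}$, we conclude that $J_C=P_C$.
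\end{proof}

The numerical invariants can be read off from the resolution.

\begin{Corollary}\label{betti}
If $J_C$ is prime, then its graded Betti numbers are given by the product formula in the introduction. The ring $S/J_C$ is level, of regularity $r(m-1)$ and multiplicity $\prod_i\binom{|H_i|}{m-1}$. It is Gorenstein if and only if it is a complete intersection, and this happens if and only if $|H_i|=m$ for all $i$.
\end{Corollary}

The theorem extends to the ideals of non-maximal minors studied in \cite{AV}.

\begin{Corollary}\label{smaller}
Let $\widetilde X$ be a generic $(q\times n)$-matrix with $q\geq m$, let $\widetilde S=K[\widetilde X]$, and let $\widetilde J_C$ be generated by all $m$-minors of $\widetilde X$ whose column set is a circuit of $C$. If $\widetilde J_C$ has only one minimal prime ideal, then it is prime and Cohen--Macaulay, and $\widetilde S/\widetilde J_C$ is minimally resolved by the tensor product of the minimal resolutions of the rings $\widetilde S/I_m(\widetilde X_{H_i})$.
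\end{Corollary}

\begin{proof}
Let $X$ consist of the first $m$ rows of $\widetilde X$. Then $S/J_C$ is an algebra retract of $\widetilde S/\widetilde J_C$, and hence has only one minimal prime ideal. By Theorem~\ref{main}, $\dim D_C=\sum_i\omega(H_i)$.

After inverting the nonzero elements of $K[X']$, each ideal $I_m(\widetilde X_\tau)$ is generated by the minors which involve the first $m-1$ rows. So $\widetilde J_C$ is then generated by $q-m+1$ copies of $D_C$ in disjoint sets of variables. It follows that the minimal prime ideal $P$ of $\widetilde J_C$ has height $(q-m+1)\sum_i\omega(H_i)$, and that $\widetilde J_C\widetilde S_P=P\widetilde S_P$. By \cite{HE} the ideal $I_m(\widetilde X_{H_i})$ is Cohen--Macaulay of height $(q-m+1)\omega(H_i)$. We conclude with Lemma~\ref{proper}, as in the proof of Theorem~\ref{main}.
\end{proof}

Primality of $J_C$ is not affected by passing to the algebraic closure $\overline K$. Indeed, if $J_C$ is prime, then $S/J_C$ embeds into $T/J_CT$, a polynomial ring over $K(X')$, and this remains a domain after tensoring with $\overline K$. The converse is clear. Heights, unmixedness and the Cohen--Macaulay property are not affected either. From here to the end of Section~\ref{sparse} we therefore assume that $K$ is algebraically closed. We write $V(C)$ for the set of all matrices $y=(y_1|\cdots|y_n)$ over $K$ on which $J_C$ vanishes. For $U\subseteq[n]$ let $C_U$ be the clutter on $U$ formed by the circuits contained in $U$.

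\begin{Lemma}\label{general}
Suppose that $J_C$ is prime, and let $y$ be a general point of $V(C)$. Then any $m-1$ or fewer columns of $y$ are linearly independent, and $m$ columns are dependent if and only if they form a circuit. Moreover, $J_{C_U}$ is prime for all $U\subseteq[n]$.
\end{Lemma}

\begin{proof}
If $|\tau|\leq m$ and $\tau\notin C$, then $V(C)$ contains a matrix with distinct unit vectors in the columns $\tau$ and zeros elsewhere. This gives the first statement. The second holds because $K[X_U]/J_{C_U}$ is an algebra retract of $S/J_C$.
\end{proof}

For closed clutters the next result is \cite[Theorem~2.2]{EHHM}.

\begin{Corollary}\label{intersection}
If $J_C$ is prime and $2\leq s\leq m$, then any $s$ distinct maximal cliques of $C$ have at most $m-s$ common vertices.
\end{Corollary}

\begin{proof}
For $s=2$ this is (\ref{hall}) with $|A|=2$. Hence for every $U$ the maximal cliques of $C_U$ are the sets $H_i\cap U$ with at least $m$ elements.

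Let $b$ be a vertex which lies in exactly $e$ maximal cliques, and let $U=[n]\setminus\{b\}$. By Lemma~\ref{general} and Theorem~\ref{main} we have $\height J_C-\height J_{C_U}=e$. So the general fiber of the surjective projection $V(C)\to V(C_U)$ has dimension $m-e$. For a general $y\in V(C)$ and $b\in H_i$, the columns in $H_i\setminus\{b\}$ span a hyperplane of $K^m$, and the fiber through $y$ is the intersection of these $e$ hyperplanes. Thus any $s$ of them meet in dimension $m-s$.

Suppose that $s$ maximal cliques have $m-s+1$ common vertices, and take $b$ among these. The corresponding columns of $y$ are independent by Lemma~\ref{general}, and they lie in $s$ of the hyperplanes. This is a contradiction.
\end{proof}

\section{Closed clutters with prime determinantal facet ideal}\label{closed}

Following \cite{EHHM}, we call $C$ \emph{closed} if the union of two circuits $\{a_1<\cdots<a_m\}$ and $\{b_1<\cdots<b_m\}$ is a clique whenever $a_k=b_k$ for some $k$. For such clutters the converse of Corollary~\ref{intersection} holds, as predicted in \cite{EHHM}.

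\begin{Theorem}\label{closedprime}
Let $C$ be a closed $m$-uniform clutter. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $J_C$ is a prime ideal.
\item[{\em (b)}] For $2\leq s\leq m$, any $s$ distinct maximal cliques of $C$ have at most $m-s$ common vertices.
\end{enumerate}
\end{Theorem}

\begin{proof}
Only (b)$\Rightarrow$(a) remains to be shown. We use induction on $n$, the case $n<m$ being trivial. Let $H_1,\ldots,H_r$ be the maximal cliques and $c=\sum_i\omega(H_i)$. Any two of them share at most $m-2$ vertices. Hence for $j<n$ the maximal cliques of the closed clutter $C_{[j]}$ are the sets $H_i\cap[j]$ with at least $m$ elements, and $C_{[j]}$ satisfies (b). By induction and Theorem~\ref{main}, the variety $V_j=V(C_{[j]})\subseteq K^{m\times j}$ is irreducible, and
\begin{equation}\label{codimVj}
\codim V_j=\sum_{i=1}^r\max\{0,\omega(H_i\cap[j])\}.
\end{equation}

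Let $Y$ be an irreducible component of $V(C)$. As $V(C)$ is an intersection of irreducible varieties of codimensions $\omega(H_i)$ in an affine space, we have $\dim Y\geq mn-c$. Let $Y_j$ be the closure of the projection of $Y$ to the first $j$ columns. Our aim is to show that $Y_{n-1}=V_{n-1}$.

Let $y$ be a general point of $Y$. For $j\in H_i$ let $E_{ij}$ be the span of the columns $y_a$ with $a\in H_i$ and $a<j$, and let $e_{ij}=\dim E_{ij}$. We call $j$ \emph{redundant in $H_i$} if $y_j\in E_{ij}$. The columns in $H_i$ have rank at most $m-1$, so $H_i$ has at least $\omega(H_i)$ redundant elements. We \emph{mark} the first $\omega(H_i)$ of them. Let $M_j$ be the set of all $i$ such that $j$ is marked in $H_i$, and let $s_j=|M_j|$. Then $\sum_js_j=c$.

\medskip
\emph{Step 1. For fixed $j$ the numbers $e_{ij}$ with $i\in M_j$ are distinct.}
Let $i\in M_j$. The number of elements of $H_i$ before $j$ is at least $e_{ij}$ and at most $e_{ij}+\omega(H_i)-1$. Hence at least $m-1-e_{ij}$ elements of $H_i$ come after $j$. Since $e_{ij}\leq m-1$, it follows that $j$ is the $(e_{ij}+1)$-th element of some circuit in $H_i$. Suppose that $e_{ij}=e_{i'j}$ with $i'\in M_j$. As $C$ is closed, a circuit in $H_i$ and a circuit in $H_{i'}$ then lie in one maximal clique. This clique shares $m$ vertices with each of $H_i$ and $H_{i'}$, and so $i=i'$.

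\medskip
\emph{Step 2. For all $j$ we have $\dim Y_j-\dim Y_{j-1}=m-s_j$. If $s_j\geq1$, then there is $i_0\in M_j$ with $e_{i_0j}=m-s_j$ and $E_{i_0j}\subseteq E_{ij}$ for all $i\in M_j$.}
Let $F_j=\bigcap_{i\in M_j}E_{ij}$, where $F_j=K^m$ if $M_j=\emptyset$. This space contains $y_j$ and depends only on $y_1,\ldots,y_{j-1}$. By Step~1, the smallest of the numbers $e_{ij}$, $i\in M_j$, is at most $m-s_j$. Therefore
\[
\dim Y_j-\dim Y_{j-1}\leq\dim F_j\leq m-s_j.
\]
Summing over $j$ gives $\dim Y\leq mn-c$. So all these inequalities are equalities, and the claim follows.

\medskip
\emph{Step 3. Let $j\leq n$, and suppose that $s_a\leq1$ for all $a<j$. Then $Y_{j-1}=V_{j-1}$ and $s_j\leq1$.}
By Step~2 we have $e_{ia}=m-1$ whenever $a<j$ is marked in $H_i$. The first redundant element of $H_i$ is marked. Hence no vertex $a<j$ among the first $m-1$ elements of $H_i$ is redundant. Consequently the marked elements of $H_i\cap[j-1]$ are exactly those which come after the first $m-1$. By Step~2 and (\ref{codimVj}) we get $\codim Y_{j-1}=\sum_{a<j}s_a=\codim V_{j-1}$. Since $Y_{j-1}\subseteq V_{j-1}$, the two varieties are equal. In particular Lemma~\ref{general} applies to the first $j-1$ columns of $y$.

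Suppose that $s=s_j\geq2$, and note that $s\leq m$ by Step~1. Choose $i_0$ as in Step~2. The set $B=H_{i_0}\cap[j-1]$ has at least $m-s$ elements. Let $a\in B$ and $i\in M_j$. We claim that $a\in H_i$. Assume not, and choose $\tau\subseteq H_i\cap[j-1]$ such that the columns in $\tau$ form a basis of $E_{ij}$. Since $y_a\in E_{i_0j}\subseteq E_{ij}$, the columns in $\tau\cup\{a\}$ are dependent. By Lemma~\ref{general}, $|\tau|=m-1$ and $\tau\cup\{a\}$ is a circuit. A maximal clique containing this circuit shares $m-1$ vertices with $H_i$ and thus equals $H_i$. This proves the claim. Hence the $s$ cliques $H_i$ with $i\in M_j$ all contain $B\cup\{j\}$, in contradiction to (b).

\medskip
By Step~3 and induction on $j$, every component of $V(C)$ dominates $V_{n-1}$. The ideal $J_C$ is generated by $J_{C_{[n-1]}}$ and by forms which are linear in the last column. So the fiber over the generic point of $V_{n-1}$ is a linear space, and only one component can dominate $V_{n-1}$. Thus $V(C)$ is irreducible, and $J_C$ is prime by Theorem~\ref{main}.
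\end{proof}

\section{Determinantal facet ideals and sparse graphs}\label{sparse}

In this section $m\geq3$, and $C$ need not be closed. Suppose that every vertex lies in at most two of the maximal cliques $H_1,\ldots,H_r$. Let $G_C$ be the multigraph on $[r]$ in which $i$ and $i'$ are joined by $|H_i\cap H_{i'}|$ edges. For $A\subseteq[r]$ let $e(A)$ be the number of edges with both ends in $A$. For nonempty $A$ we have
\begin{equation}\label{count}
\sum_{i\in A}\omega(H_i)-\omega\Big(\bigcup_{i\in A}H_i\Big)=e(A)-(m-1)(|A|-1).
\end{equation}

\begin{Theorem}\label{graphs}
Let $m\geq3$, and suppose that every vertex lies in at most two maximal cliques of $C$. The following conditions are equivalent:
\begin{enumerate}
\item[{\em (a)}] $S/J_C$ is Cohen--Macaulay.
\item[{\em (b)}] $J_C$ is unmixed.
\item[{\em (c)}] $e(A)\leq(m-1)(|A|-1)$ for all $A\subseteq[r]$ with $|A|\geq2$.
\end{enumerate}
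In this case $\EE(H_1)\otimes_S\cdots\otimes_S\EE(H_r)$ is the minimal graded free resolution of $S/J_C$. Furthermore, $J_C$ is prime if and only if all inequalities in {\em (c)} are strict.
\end{Theorem}

By a theorem of Nash-Williams \cite{NW}, condition (c) says that $G_C$ is a union of $m-1$ forests. The variety $Z$ in the proof below is a close relative of the picture space of a graph, and we stratify it in the way Martin \cite{Ma} does for that space.

\begin{proof}
Let $c=\sum_i\omega(H_i)$. Every component of $V(C)$ has dimension at least $mn-c$. Let $Z$ be the variety of all $(y,h_1,\ldots,h_r)$, where $y\in K^{m\times n}$ and $h_i$ is a hyperplane of $K^m$ which contains $y_j$ for all $j\in H_i$. The projection $Z\to V(C)$ is surjective.

For a partition $\pi$ of $[r]$ let $Z_\pi\subseteq Z$ be the locus where $h_i=h_{i'}$ holds exactly when $i$ and $i'$ lie in the same block. Each column is required to lie in at most two hyperplanes. Hence $Z_\pi$ is a vector bundle over an open subset of $(\mathbb P^{m-1})^{|\pi|}$, of rank $mn-\sum_i|H_i|+\sum_{A\in\pi}e(A)$. So $Z_\pi$ is irreducible, and
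\begin{equation}\label{stratum}
\dim Z_\pi=mn-c+\sum_{A\in\pi}\big(e(A)-(m-1)(|A|-1)\big).
\end{equation}
We write $Z_0$ for the stratum on which the $h_i$ are distinct. It has dimension $mn-c$.

(c)$\Rightarrow$(a): By (\ref{stratum}), $\dim V(C)\leq mn-c$. Thus $\height J_C=c$, and Lemma~\ref{proper} gives (a) together with the resolution.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c): We first show that at a general point of $Z_0$ the columns in $H_i$ span $h_i$. Fix hyperplanes $h_1,\ldots,h_r$ any three of which are independent. For $j\in H_i$, the column $y_j$ ranges over a space $E_j$ which is $h_i$ or of the form $h_i\cap h_{i'}$. As $H_i$ is contained in no other maximal clique, there are $j_0\neq j_1$ in $H_i$ with $E_{j_0}+E_{j_1}=h_i$. Every $E_j$ has dimension at least $m-2$, so we can choose independent vectors in $m-3$ of the remaining spaces. Modulo their span, the images of $E_{j_0}$ and $E_{j_1}$ are nonzero and together span a plane. Hence we can complete the chosen vectors to a basis of $h_i$. This proves the assertion, since it is an open condition on the irreducible variety $Z_0$.

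Consider the open subset of $V(C)$ on which the columns in $H_1,\ldots,H_r$ span $r$ distinct hyperplanes. It is the bijective image of a nonempty open subset of $Z_0$. So $J_C$ has a minimal prime ideal of height $c$. By (b) and Corollary~\ref{bounds} we get $c=\height J_C\leq\rho(C)$. If (c) failed for some $A$, then by (\ref{count}) we could replace the cliques $H_i$, $i\in A$, by their union and obtain a cover showing $\rho(C)<c$. Hence (c) holds.

Finally, if $J_C$ is prime, then the inequalities are strict by (\ref{hall}) and (\ref{count}). Conversely, if they are strict, then all strata other than $Z_0$ have dimension $<mn-c$. Therefore the image of $Z_0$ is dense in every component of $V(C)$. So $V(C)$ is irreducible, and $J_C$ is prime by Theorem~\ref{main}.
\end{proof}

For $m=3$ the hypothesis of the theorem is forced by primality, according to Corollary~\ref{intersection}. This gives a complete classification, which does not depend on the field.

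\begin{Corollary}\label{laman}
Let $C$ be a $3$-uniform clutter. Then $J_C$ is prime if and only if every vertex lies in at most two maximal cliques and $e(A)\leq2|A|-3$ for every set $A$ of at least two vertices of $G_C$.
\end{Corollary}

By Laman's theorem \cite{La}, the inequalities say that $G_C$ is independent in the generic rigidity matroid of the plane.

For $m\geq4$ there are further obstructions. Let $m=4$, and let $C$ have the circuits $\{1,2,3,8\}$, $\{1,2,4,7\}$, $\{1,3,4,6\}$ and $\{2,3,4,5\}$. These are the maximal cliques, and they satisfy both (\ref{hall}) and the conclusion of Corollary~\ref{intersection}. If $J_C$ were prime, it would have height $4$. But it is strictly contained in the prime ideal $I_3(X_{\{1,2,3,4\}})$, which also has height $4$.

\section{Determinantal facet ideals with syzygies of large degree}\label{large}

Now $K$ is again an arbitrary field. We call a polynomial \emph{elementary} if it is of the form $ab-cd$ or $a+b-c-d$, where each of $a,b,c,d$ is a variable or one of the constants $0$ and $1$. Every finitely generated $\ZZ$-algebra can be presented by elementary polynomials: write each relation as an equality of polynomials with nonnegative coefficients, and introduce a new variable for each sum and product. For polynomials $g_1,\ldots,g_N$ let $\delta(g_1,\ldots,g_N)$ be the least $d\geq 0$ such that their syzygy module is generated by vectors whose entries have degree at most $d$.

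\begin{Theorem}\label{universal}
Let $3\leq m\leq n-3$, and let $g_1,\ldots,g_N$ be elementary polynomials, where $1\leq N\leq m(n-m)/144$. Let $R$ be the polynomial ring over $K$ in the variables which appear in them. Then there exist an $m$-uniform clutter $C$ on $[n]$ and a product $f$ of maximal minors, both independent of $K$, with the following properties:
\begin{enumerate}
\item[{\em (a)}] $(S/J_C)_f\cong B\otimes_KR/(g_1,\ldots,g_N)$, where $B$ is the coordinate ring of $\GL_m\times\mathbb G_{\mathrm m}^{n-1}$. The same holds with $\ZZ$ in place of $K$.
\item[{\em (b)}] $\delta(g_1,\ldots,g_N)\leq\delta(\mm_\tau\colon\tau\in C)$.
\end{enumerate}
\end{Theorem}

We first record how $\delta$ behaves under elimination.

\begin{Lemma}\label{eliminate}
Let $\pi\colon Q\to R$ be a surjective $K$-algebra homomorphism of polynomial rings which maps each variable to a polynomial of degree at most $d$, where $d\geq 1$. Let $q_1,\ldots,q_t\in Q$, and suppose that $q_{s+1},\ldots,q_t$ generate $\Ker\pi$. Then $\delta(\pi(q_1),\ldots,\pi(q_s))\leq d\cdot\delta(q_1,\ldots,q_t)$.
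\end{Lemma}

\begin{proof}
Applying $\pi$ to the first $s$ entries maps syzygies of the $q_i$ to syzygies of the $\pi(q_i)$, and multiplies degrees by at most $d$. This map is onto. Indeed, if $\sum_{i\leq s}\pi(a_i)\pi(q_i)=0$, then $\sum_{i\leq s}a_iq_i$ is a combination of $q_{s+1},\ldots,q_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Where $\mm_{[m]}$ is invertible, $X$ can be written uniquely as $g\cdot(I|Y)$ with $g\in\GL_m$ and an $(m\times(n-m))$-matrix $Y$. The maximal minors of $(I|Y)$ other than the first are, up to sign, the minors of $Y$ of all sizes. So choosing $C$ amounts to choosing a set of minors of $Y$. After transposing $Y$ if necessary, we may assume that it has $\mu$ rows and $\nu$ columns, where $3\leq\mu\leq\nu$ and $\mu\nu=m(n-m)$. We label the rows by $0,1,\ldots,\mu-1$ and the columns by $\infty,0,1,\ldots,\nu-2$.

Consider the $n-1$ entries $y_{i0}$ for all $i$, $y_{0j}$ for $1\leq j\leq\nu-2$, and $y_{1\infty}$. Let $f$ be the product of $\mm_{[m]}$ and the maximal minors corresponding to these entries. Where $f$ is invertible, the entries can be made equal to $1$ by a unique rescaling of the columns of $Y$ and of its rows other than row $0$. Let $Q$ be the polynomial ring in the other entries of the normalized matrix $Y$. We obtain an isomorphism
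\begin{equation}\label{chart}
S_f\cong B\otimes_KQ\quad\text{with}\quad \mm_\tau\mapsto b_\tau\otimes\overline\mm_\tau.
\end{equation}
Here $\overline\mm_\tau$ is, up to sign, the corresponding minor of the normalized matrix. The element $b_\tau$ is the product of $\det g$ and a monomial in the scaling factors. It is a unit of $B$ and takes the value $1$ at the identity.

We put into $C$ the entry $y_{0\infty}$ and, for $i\geq2$, the minor $y_{i\infty}-1$ with rows $1,i$ and columns $\infty,0$. For $i,i',j,j'\geq1$, the following are further minors of the normalized matrix, up to sign:
\begin{enumerate}
\item[(i)] $y_{ij}$, and $y_{ij}-1$ (rows $0,i$ and columns $0,j$);
\item[(ii)] $y_{ij}-y_{ij'}$ (rows $0,i$ and columns $j,j'$), and $y_{ij}-y_{i'j}$ (rows $i,i'$ and columns $0,j$);
\item[(iii)] $y_{ij}y_{i'j'}-y_{ij'}y_{i'j}$, and the minor with rows $0,i,i'$ and columns $\infty,j,j'$, which is $y_{ij}+y_{i'j'}-y_{ij'}-y_{i'j}$ modulo the minors already chosen.
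\end{enumerate}

Let $\mu'=\lfloor(\mu-1)/2\rfloor$ and $\nu'=\lfloor(\nu-2)/10\rfloor$. Since $\mu\nu\geq144$, we have $\nu\geq12$. Hence $\mu\leq4\mu'$ and $\nu\leq21\nu'$, so that $\mu'\nu'\geq N$. Thus the rows $1,\ldots,2\mu'$ and the columns $1,\ldots,2\nu'$ contain $N$ disjoint $(2\times2)$-blocks, one for each $g_k$. If $g_k$ is $ab-cd$ or $a+b-c-d$, we label the diagonal entries of its block by $a,b$ and the other two entries by $c,d$. We put the matching minor of type (iii) into $C$.

For each variable of $R$, list the entries which carry this label, and call two consecutive entries in the list a \emph{link}. For a link inside one row, we put the difference of its two entries into $C$. For a link between $y_{ij}$ and $y_{i'j'}$ with $i\neq i'$, we choose a column $\ell$ with $2\nu'<\ell\leq10\nu'$ such that $y_{i\ell}$ and $y_{i'\ell}$ are still unlabeled. This is possible, because each row meets at most $4\nu'$ links, so that fewer than $8\nu'$ columns are excluded. We give these two entries the label of the link, and put the minors
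\[
y_{ij}-y_{i\ell},\qquad y_{i\ell}-y_{i'\ell},\qquad y_{i'\ell}-y_{i'j'}
\]
of type (ii) into $C$. At the end, all $y_{ij}$ with $i,j\geq1$ which are still unlabeled get the label $0$. For each entry labeled by a constant, we put the matching minor of type (i) into $C$.

Let $\pi\colon Q\to R$ map each labeled entry to its label, $y_{0\infty}$ to $0$, and $y_{i\infty}$ to $1$ for $i\geq2$. Then $\pi$ is surjective. The chosen minors which are not of type (iii) generate $\Ker\pi$, and those of type (iii) are mapped to $\pm g_1,\ldots,\pm g_N$. Together with (\ref{chart}) this proves (a), over $K$ as well as over $\ZZ$.

For (b), let $\theta\colon S_f\to Q$ be given by evaluating $B$ at the identity. It maps each $x_{ij}$ to a variable or a constant, and $\mm_\tau$ to $\overline\mm_\tau$. If $(a_\tau)$ is a syzygy of the $\overline\mm_\tau$, $\tau\in C$, then $(b_\tau^{-1}\otimes a_\tau)$ is a syzygy of the $\mm_\tau$ over $S_f$, and $\theta$ maps it to $(a_\tau)$. Syzygies commute with localization. Hence $\theta$ maps generators of the syzygy module of the $\mm_\tau$ over $S$ to generators of the syzygy module of the $\overline\mm_\tau$, without raising degrees. Now (b) follows from Lemma~\ref{eliminate} with $d=1$.
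\end{proof}

We combine this with the following result of Bayer and Stillman \cite{BS}, which builds on the examples of Mayr and Meyer \cite{MaMe}. There is an integer $\gamma$ such that for every $k\geq1$ there exist at most $\gamma k$ forms of degree at most $\gamma$, each a monomial or a difference of two monomials, whose syzygy module over any field has a minimal generator of degree at least $2^{2^k}$.

\begin{Corollary}\label{doubly}
There are absolute constants $\varepsilon>0$ and $N_0$ with the following property. If $3\leq m\leq n-3$ and $m(n-m)\geq N_0$, then there exists an $m$-uniform clutter $C$ on $[n]$ such that, over every field,
\[
\beta_{1,j}(J_C)\neq0\quad\text{for some}\quad j\geq2^{2^{\varepsilon m(n-m)}}.
\]
In particular, for $3\leq m\leq n/2$ and $mn\to\infty$, the largest regularity of a determinantal facet ideal of an $(m\times n)$-matrix is $2^{2^{\Theta(mn)}}$.
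\end{Corollary}

\begin{proof}
Let $F_1,\ldots,F_s$ be the forms above, for a given $k$. Homogeneous components of syzygies are syzygies, so $\delta(F_1,\ldots,F_s)\geq2^{2^k}-\gamma$. Introduce new variables for the partial products of their monomials, each defined by a polynomial $v\cdot1-ab$. Then each $F_i$ becomes elementary too. We obtain elementary polynomials $g_1,\ldots,g_N$ with $N\leq\gamma(2\gamma+1)k$. Eliminating the new variables and using Lemma~\ref{eliminate}, we get
\[
\delta(g_1,\ldots,g_N)\geq(2^{2^k}-\gamma)/\gamma.
\]
Take $k=\lfloor m(n-m)/(144\gamma(2\gamma+1))\rfloor$, and let $C$ be as in Theorem~\ref{universal}. The $\mm_\tau$ with $\tau\in C$ generate $J_C$ minimally. So part (b) of that theorem gives the first assertion.

For the second, note that $m(n-m)\geq mn/2$. On the other hand, by \cite{CS} every graded ideal of $S$ generated in degree $m$ has regularity at most $(2m)^{2^{mn-2}}$.
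\end{proof}

The Betti numbers of the linear strand do not depend on the field, by \cite{HKS}. For the whole resolution this fails at every prime, even for the Hilbert function.

\begin{Corollary}
For every prime number $p$ there is a $3$-uniform clutter $C$ with $O(\log p)$ vertices such that the Hilbert functions of $S/J_C$ in characteristic $p$ and in characteristic $0$ are different.
\end{Corollary}

\begin{proof}
Using the binary expansion of $p$, one presents $\ZZ/p\ZZ$ by $O(\log p)$ elementary polynomials. Let $C$ and $f$ be as in Theorem~\ref{universal} with $m=3$. Then $(\ZZ[X]/J_C)_f$ is nonzero and is annihilated by $p$. Hence some graded component of $\ZZ[X]/J_C$ has $p$-torsion, and its dimension after tensoring with $\ZZ/p\ZZ$ exceeds its rank.
\end{proof}

\end{document}
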